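\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Chain}{Chain}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
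\newcommand{\un}[1]{\underline{#1}}
\newcommand{\Ch}{\Chain_{\un n}^{\un d}}
\newcommand{\Chss}{\Chain_{\un n}^{\un d,\alpha\text{-}\mathrm{ss}}}
\newcommand{\eps}{\varepsilon}
\def\cB{\mathcal B}\def\cC{\mathcal C}\def\cE{\mathcal E}\def\cF{\mathcal F}
\def\cG{\mathcal G}\def\cH{\mathcal H}\def\cK{\mathcal K}\def\cL{\mathcal L}
\def\cN{\mathcal N}\def\cO{\mathcal O}\def\cU{\mathcal U}\def\cV{\mathcal V}
\def\cX{\mathcal X}\def\cY{\mathcal Y}
\def\bR{\mathbb R}\def\bZ{\mathbb Z}\def\bC{\mathbb C}\def\bP{\mathbb P}

\begin{document}

\title[Chains for arbitrary stability parameters]{Semistable chains for arbitrary stability parameters and applications to systems of Hodge bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every real stability parameter we determine the ranks and degrees of semistable and of stable chains on a curve of genus $g\geq2$, in any characteristic. For increasing parameters the answer is given by the inequalities of Garc\'ia-Prada and Heinloth, and we find a numerical condition equivalent to irreducibility of the moduli stack. It always holds if consecutive parameters differ by more than $g-1$, and this bound is optimal. In particular we obtain the numerical invariants of stable systems of Hodge bundles.
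\end{abstract}

\maketitle

\section{Introduction}

Given ranks, degrees and any stability parameter $\alpha=(\alpha_0,\dots,\alpha_r)$, we determine whether a curve of genus $g\geq 2$ carries an $\alpha$-semistable chain with these invariants and, if $\alpha_0<\dots<\alpha_r$, whether the moduli stack of such chains is irreducible (Theorems~\ref{thm:types} and~\ref{thm:irr}). For increasing parameters, Garc\'ia-Prada and Heinloth \cite{GPH} found inequalities that are necessary for existence. Building on \cite{BGG,AGPS,H}, Bradlow, Garc\'ia-Prada, Gothen and Heinloth \cite{BGGH} proved in characteristic $0$ that they are sufficient, and that the stack is irreducible, if all gaps $\alpha_i-\alpha_{i-1}$ exceed $2g-2$. When all gaps equal $2g-2$ they obtained the same for the coarse moduli space. Their wall crossing argument needs the vanishing of obstruction groups, which fails for small gaps, and an analytic estimate, which restricts the characteristic.

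We show in any characteristic that the inequalities are sufficient for \emph{all} increasing parameters, and we also decide when stable chains exist. Irreducibility holds as soon as all gaps exceed $g-1$. For every other increasing parameter it fails for suitable ranks and degrees, and a finite numerical test tells for which.

Instead of varying $\alpha$, we stratify the stack by the ranks and degrees of the images of all composite maps, as in \cite{MS}; see also \cite{GPHS}. Our main result says that the general member of a stratum is semistable unless a subchain built from kernels and images destabilizes it. The model for this statement is Bozec's criterion for the components of the global nilpotent cone \cite{B}, which he deduced from \cite{BGGH}.

The main difficulty is to construct semistable vector bundles with two flags of given degrees in a given relative position. For a single subbundle this is covered by Lange's conjecture, proved in \cite{RT}; for a full flag in rank $3$ see \cite{HZ}. We use a degeneration to a singular rational curve and a theorem of van den Heuvel and Thomass\'e on matroids \cite{HT}.

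In the reducible cases we do not list the components or decide connectedness, and we leave irreducibility open for parameters that are not increasing. We also leave out genus $1$, where $g-1=2g-2$ and \cite{BGGH} covers all increasing parameters in characteristic $0$.

Section~\ref{sec:setup} introduces the strata and the numerical conditions. Section~\ref{sec:suff} shows that the conditions are sufficient, and Section~\ref{sec:irr} treats irreducibility. The last section draws the consequences for systems of Hodge bundles.

\section{Recollection on chains and their types}\label{sec:setup}

\subsection{Definitions and notation}
Let $C$ be a connected smooth projective curve of genus $g\geq2$ over an algebraically closed field $k$ of any characteristic. The \emph{class} of a coherent sheaf $\cV$ is $[\cV]=(\rk\cV,\deg\cV)$. Fix $r\geq1$.

\begin{definition}
A \emph{chain of sheaves} $\cE_\bullet$ is a diagram $\cE_r\xrightarrow{\phi_r}\cdots\xrightarrow{\phi_1}\cE_0$ of coherent sheaves on $C$. It is a \emph{chain} if all $\cE_i$ are locally free. We write $[\cE_i]=(n_i,d_i)$ and assume $\un n\neq0$. For $\alpha\in\bR^{r+1}$ and a subchain $\cF_\bullet\subset\cE_\bullet$ put
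\[
\mu=\frac{\sum_i(d_i+\alpha_in_i)}{\sum_in_i},\qquad
\wt(\cF_\bullet)=\sum_i\big(\deg\cF_i+(\alpha_i-\mu)\rk\cF_i\big).
\]
Then $\cE_\bullet$ is \emph{$\alpha$-semistable} if $\wt(\cF_\bullet)\le0$ for all $\cF_\bullet$, and \emph{$\alpha$-stable} if moreover equality holds only for $0$ and $\cE_\bullet$. We put $\delta(\alpha)=\min_i(\alpha_i-\alpha_{i-1})$ and call $\alpha$ \emph{increasing} if $\delta(\alpha)>0$.
\end{definition}

The torsion subsheaves form a subchain, so a semistable chain of sheaves is a chain. We write $\Chss\subset\Ch$ for the stacks of semistable chains and of all chains.

We recall the deformation theory from \cite{GK,AGPS}. The complex $\RHom(\cE'_\bullet,\cE_\bullet)$ is the shifted cone of $\bigoplus\RHom(\cE'_i,\cE_i)\to\bigoplus\RHom(\cE'_i,\cE_{i-1})$. For a chain, $\Ext^*(\cE_\bullet,\cE_\bullet)$ is thus the hypercohomology of
\begin{equation}\label{eq:complex}
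\bigoplus\mathcal End(\cE_i)\xrightarrow{\ \beta\ }\bigoplus\mathcal Hom(\cE_i,\cE_{i-1}),
\end{equation}
where $\beta$ is the commutator with the $\phi_i$. The expected dimension of $\Ch$ is
\[
D=-\chi(\cE_\bullet,\cE_\bullet)=(g-1)\Big(\sum_{i=0}^rn_i^2-\sum_{i=1}^rn_in_{i-1}\Big)+\sum_{i=1}^r(n_id_{i-1}-n_{i-1}d_i).
\]
The stack is smooth of dimension $D$ where $\Ext^2(\cE_\bullet,\cE_\bullet)=H^1(\coker\beta)$ vanishes. Locally over $\prod\Bun_{n_i}^{d_i}$ it is the kernel of a map of vector bundles representing $\bigoplus\RHom(\cE_i,\cE_{i-1})$. Hence all its components have dimension at least $D$, and an open substack of dimension $D$ is a local complete intersection.

\subsection{Types and canonical subchains}
By an interval we mean a non-empty interval $I=[a,b]$ in $\{0,\dots,r\}$. For $J=[a',b']$ we write
\[
I\le J\ \text{ if } a\le a' \text{ and } b\le b',\qquad\qquad
I\rhd J\ \text{ if } a'<a\le b'+1\le b .
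\]
Let $P_i$ be the set of intervals containing $i$, ordered by $\le$.

Let $\cE_\bullet$ be a chain of sheaves and put $\cE_{-1}=\cE_{r+1}=0$. The sheaf $\cE_i$ has two decreasing filtrations $\cK_i^a=\ker(\cE_i\to\cE_{a-1})$ and $\cB_i^b=\im(\cE_b\to\cE_i)$. For $I=[a,b]\in P_i$ and an upper set $\Sigma\subset P_i$ define
\[
\cV_{I}=\frac{\cK_i^a\cap\cB_i^b}{\cK_i^{a+1}\cap\cB_i^b+\cK_i^a\cap\cB_i^{b+1}},\qquad
\cE_{i,\Sigma}=\sum_{[a',b']\in\Sigma}\cK_i^{a'}\cap\cB_i^{b'}.
\]
We call the $\cE_{i,\Sigma}$ the \emph{canonical subsheaves} of $\cE_i$. As two filtrations generate a distributive lattice, $\Sigma\mapsto\cE_{i,\Sigma}$ turns unions into sums and preserves intersections, and $\cE_{i,\Sigma}$ is an iterated extension of the $\cV_I$ with $I\in\Sigma$.

For $a\le i\le b$ we have $\phi_i(\cK_i^a\cap\cB_i^b)=\cK_{i-1}^a\cap\cB_{i-1}^b$. Hence the maps of the chain identify the sheaves $\cV_I$ obtained from different $i\in I$. Moreover, for upper sets $\Sigma\subset P_i$ and $\Sigma'\subset P_{i-1}$,
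\begin{equation}\label{eq:images}
\phi_i(\cE_{i,\Sigma})=\cE_{i-1,\Sigma\cap P_{i-1}},\qquad
\phi_i^{-1}(\cE_{i-1,\Sigma'})=\cE_{i,(\Sigma'\cap P_i)\cup(P_i\setminus P_{i-1})}.
\end{equation}

\begin{definition}
A \emph{type} for $(\un n,\un d)$ is a family $\tau=(m_I,e_I)_I$ of pairs of integers such that $m_I\geq0$, $e_I\geq0$ if $m_I=0$, and $\sum_{I\ni i}(m_I,e_I)=(n_i,d_i)$ for all $i$. The type of $\cE_\bullet$ is $([\cV_I])_I$. We put
\[
\ext(\tau)=\sum_{I\rhd J}m_Im_J,\qquad
c(\tau)=\sum_{I\rhd J}(m_Ie_J-m_Je_I)-(g-1)\ext(\tau).
\]
\end{definition}

By inclusion and exclusion, to give the type is to give the classes
\begin{equation}\label{eq:classes}
[\im(\cE_j\to\cE_i)]=\sum_{I\supset[i,j]}(m_I,e_I)\qquad(i\le j).
\end{equation}

\begin{definition}
A set $\Theta$ of pairs $(I,i)$ with $i\in I$ is \emph{closed} if with $(I,i)$ it contains $(J,i)$ for all $J\geq I$ in $P_i$, and $(I,i-1)$ if $i-1\in I$.
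\end{definition}

By \eqref{eq:images} a closed set defines a subchain, which we call \emph{canonical}. Any subchain $\cU_\bullet$ consisting of canonical subsheaves arises in this way: take all $([a,b],i)$ with $\cK_i^a\cap\cB_i^b\subset\cU_i$.

The next lemma is a form of the stratification in \cite[Section 5]{MS}.

\begin{lemma}\label{lem:strata}
The chains of sheaves of type $\tau$ are parametrized by a non-empty, smooth and irreducible stack $\cX_\tau$ of dimension $D-c(\tau)$.
\end{lemma}

\begin{proof}
Let $M_I$ be the chain of vector spaces with $k$ in the positions of $I$, joined by identity maps. Then $\Hom(M_I,M_J)=0$ unless $I\le J$, while $\Ext^1(M_I,M_J)$ is $k$ if $I\rhd J$ and $0$ otherwise. For sheaves $\cV,\cV'$ we have
\[
\RHom(\cV\otimes M_I,\cV'\otimes M_J)=\RHom(\cV,\cV')\otimes\RHom(M_I,M_J).
\]
Let $\preceq$ be the lexicographic order on intervals. The closed sets $\{(J,i)\mid J\succeq I\}$ define a filtration of $\cE_\bullet$ with graded pieces $\cV_I\otimes M_I$. It is the only filtration of this shape, as $\Hom(M_J,M_I)=0$ for $J\succ I$. So we take for $\cX_\tau$ the stack of chains of sheaves with such a filtration and $[\cV_I]=(m_I,e_I)$.

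For $I\prec J$ we have $\Ext^2(\cV_I\otimes M_I,\cV_J\otimes M_J)=0$. Thus $\cX_\tau$ is an iterated vector bundle stack (cf.\ \cite[Section 3.1]{GPHS}) over the product of the stacks of coherent sheaves of classes $(m_I,e_I)$, which are smooth and irreducible \cite[Appendix]{Ho}. In the sum $D=-\sum_{I,J}\chi(\cV_I\otimes M_I,\cV_J\otimes M_J)$ the terms with $I\preceq J$ add up to $\dim\cX_\tau$. The others add up to $\sum_{I\rhd J}\chi(\cV_I,\cV_J)=c(\tau)$.
\end{proof}

\subsection{Necessary conditions for semistability}

\begin{definition}
Given $\alpha$ and a type $\tau$, put $\wt(\Theta)=\sum_{(I,i)\in\Theta}(e_I+(\alpha_i-\mu)m_I)$. We call $\tau$ \emph{admissible} if $\wt(\Theta)\le0$ for all closed $\Theta$. It is \emph{strictly admissible} if in addition $\wt(\Theta)<0$ whenever both $\Theta$ and its complement contain a pair $(I,i)$ with $(m_I,e_I)\neq(0,0)$.
\end{definition}

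Since $\wt(\Theta)$ is the weight of the corresponding canonical subchain, semistable chains have admissible type and stable chains have strictly admissible type.

\begin{remark}\label{rem:finite}
For fixed $\alpha,\un n,\un d$ there are finitely many admissible types. Indeed, an upper set $\Sigma\subset P_i$ together with all pairs in positions below $i$ is closed, so $\sum_{I\in\Sigma}e_I$ is bounded above. Applied to the image and the kernel of $\cE_j\to\cE_i$, this bounds the degree in \eqref{eq:classes} from both sides.
\end{remark}

\begin{remark}
For a triple $\phi\colon\cE_1\to\cE_0$ the sheaves $\cV_{[1,1]},\cV_{[0,1]},\cV_{[0,0]}$ are the kernel, image and cokernel of $\phi$. The type is admissible if and only if none of $(0\to\cE_0)$, $(\ker\phi\to0)$, $(\cE_1\to\im\phi)$ has positive weight.
\end{remark}

After clearing denominators, the conditions of \cite{GPH,BGGH} read as follows, where $0\le l<j\le r$:
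\begin{align}
&d_i\le d_{i-1}&&\text{if }n_i=n_{i-1},\tag{C0}\label{C0}\\
&\textstyle\sum_{i=0}^l\big(d_i+(\alpha_i-\mu)n_i\big)\le0,\tag{C1}\label{C1}\\
&\textstyle\sum_{i=l}^{j-1}\big(d_i-d_j+(\alpha_i-\mu)(n_i-n_j)\big)\geq0&&\text{if }n_j<n_l,\dots,n_{j-1},\tag{C2}\label{C2}\\
&\textstyle\sum_{i=l+1}^{j}\big(d_i-d_l+(\alpha_i-\mu)(n_i-n_l)\big)\le0&&\text{if }n_l<n_{l+1},\dots,n_j.\tag{C3}\label{C3}
\end{align}

\begin{theorem}[{\cite[Proposition 4]{GPH}, \cite[Theorem 3.2]{BGGH}}]\label{thm:old}
Let $k=\bC$, all $n_i>0$ and $\delta(\alpha)>2g-2$. Then $\Chss\neq\emptyset$ if and only if \eqref{C0}--\eqref{C3} hold.
\end{theorem}

We will use this only to compare \eqref{C0}--\eqref{C3} with admissibility.

\section{Sufficiency of the conditions for arbitrary $\alpha$}\label{sec:suff}

\begin{theorem}\label{thm:types}
Let $\alpha\in\bR^{r+1}$. There is an $\alpha$-semistable chain of type $\tau$ if and only if $\tau$ is admissible, and an $\alpha$-stable one if and only if $\tau$ is strictly admissible.

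In particular, $\Chss$ is non-empty if and only if there is an admissible type. Its dimension is then the maximum of $D-c(\tau)$ over the admissible types.
\end{theorem}

Note that admissibility does not involve the curve, its genus or the characteristic. The proof rests on the following statement about vector bundles. If all $S_t$ equal $S$, it follows from a theorem of Mercat \cite[Th\'eor\`eme A.5]{M}.

\begin{proposition}\label{prop:hall}
Let $S=\{1,\dots,n\}$ and let $(S_t)_{t\in T}$ be a finite family of subsets of $S$ such that
\begin{equation}\label{eq:hall}
n\,|T'|\le|T|\cdot\Big|\bigcup_{t\in T'}S_t\Big|\qquad\text{for all }T'\subset T.
\end{equation}
Then there are line bundles $\cL_s$ of degree $0$, distinct points $x_t\in C$ and a surjection $\bigoplus_{s}\cL_s\to\bigoplus_tk_{x_t}$ with semistable kernel whose component $\cL_s\to k_{x_t}$ vanishes for $s\notin S_t$.
\end{proposition}

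\subsection{Semistable elementary transformations}
We first consider transformations at a single point. Since $g\geq2$, we can fix $x\in C$ with $h^0(\cO(2x))=1$. Let $W=k^S$, with basis $(\mathbf e_s)$. Given line bundles $\cL_s$ trivialized at $x$ and a subspace $A\subset W$, let $\cE_A$ be the sheaf of sections of $\bigoplus\cL_s$ having at most a simple pole at $x$, with polar coefficient in $A$. Up to isomorphism it does not depend on the trivializations.

\begin{lemma}\label{lem:onepoint}
Let $A\subset W$ have dimension $p>0$ and codimension $q$. Assume that for every $S'\subset S$ the image of $k^{S'}$ in $W/A$ has dimension at least $q|S'|/n$. Then $\cE_A$ is semistable for suitable $\cL_s$ of degree $0$.
\end{lemma}

We will need the following result.

\begin{theorem}[{\cite[Theorem 2.1]{HT}}]\label{thm:matroid}
Let $q,n$ be positive integers, and consider a matroid on a finite set $S$ in which every $S'\subset S$ has rank at least $q|S'|/n$. Then there is a map $\varphi\colon S\to\bZ/n$ such that for each $j\in\bZ/n$ the set of $s$ with $j\in\{\varphi(s),\dots,\varphi(s)+q-1\}$ is independent.
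\end{theorem}

\begin{proof}[Proof of Lemma~\ref{lem:onepoint}]
The case $q=0$ is trivial, so let $0<q<n$.

\emph{Step 1 (Linear algebra).} Put $V=k^n$. We claim that there are scalars $\xi_s$, an endomorphism $Y$ of $V$ with all $\xi_s+Y$ invertible, an injection $\iota\colon k^q\to V$ and a surjection $\pi\colon V\to k^p$ such that the maps $H_s=\pi(\xi_s+Y)^{-1}\iota$ satisfy:
\begin{itemize}
\item[$(*)$] $\bigoplus_sH_s\colon W\otimes k^q\to W\otimes k^p$ sends no non-zero element of $A\otimes k^q$ into $A\otimes k^p$.
\end{itemize}
Apply Theorem~\ref{thm:matroid} to the images of the $\mathbf e_s$ in $W/A$, and represent the values of $\varphi$ in $\{0,\dots,n-1\}$. Let $Z_j\subset k^{\bZ/n}$ be spanned by the basis vectors with indices $j,\dots,j+q-1$. Read one coordinate of $k^{\bZ/n}$ at a time, the conclusion of the theorem says that
\[
(A\otimes k^{\bZ/n})\cap\bigoplus_s\mathbf e_s\otimes Z_{\varphi(s)}=0.
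\]
Identify $Z_0$ with $k^q$ and a common complement of all $Z_j$ with $k^p$. Then $Z_j$ is the graph of a map $G_j\colon k^q\to k^p$, with $G_0=0$, and the maps $G_{\varphi(s)}$ satisfy $(*)$. Since $\dim Z_j\cap Z_{j-1}=q-1$, we can write $G_j-G_{j-1}=\pi_j\iota_j$ for $1\le j\le n$, with a column $\pi_j$ and a row $\iota_j$.

For $\eps\in k^*$ take $Y=\diag(\eps^{2j})$ and $\xi_s=\eps^{2\varphi(s)+1}$. Let $\iota$ have rows $\iota_j$ and let $\pi$ have columns $\eps^{2j}\pi_j$. Then
\[
H_s=\sum_{j=1}^n\frac{\pi_j\iota_j}{1+\eps^{2\varphi(s)+1-2j}}
\]
is regular at $\eps=0$, with value $\sum_{j\le\varphi(s)}\pi_j\iota_j=G_{\varphi(s)}$. As $(*)$ is an open condition, it holds for general $\eps$, and we can then move $\iota$ and $\pi$ to maps of maximal rank. This proves the claim. Put $X=\diag(\xi_s)\in\End(W)$.

\emph{Step 2 (A singular curve of genus two).} Let $w$ be the coordinate on $\bP^1$, and let $C_1$ be the curve obtained by replacing $\cO_{\bP^1,0}$ by $k+w^3\cO_{\bP^1,0}$. Choose $Y'\in\End(V)$ whose composition with $V\to V/\im\iota$ has kernel $\ker\pi$. We define vector bundles $\cG_1$ and $\cN$ on $C_1$ as sheaves of rational functions with values in $W$ and in $V$. Their sections are regular away from $\infty$. At $\infty$ they have at most a simple pole, with coefficient in $A$, respectively $\im\iota$. At $0$ they have the form
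\[
(1+Xw^2)v+O(w^3),\qquad\text{respectively}\qquad(1+Y'w+Yw^2)v+O(w^3),
\]
with $v$ constant. Thus $\cN$ has rank $n$ and degree $q$.

A global section of $\cG_1\otimes\cN$ is a polynomial $u_0+u_1w+u_2w^2$ with coefficients in $W\otimes V$ such that
\[
u_1=Y'u_0\in A\otimes V+W\otimes\im\iota,\qquad u_2=(X+Y)u_0\in A\otimes\im\iota.
\]
The second condition gives $u_0=(X+Y)^{-1}\iota u$ with $u\in A\otimes k^q$. The first gives $\pi u_0\in A\otimes k^p$. So $u=0$ by $(*)$, and $H^0(\cG_1\otimes\cN)=0$. For a subsheaf $\cF_1\subset\cG_1$ of rank $f$ it follows that
\begin{equation}\label{eq:chi1}
n\chi(\cF_1)+fq=\chi(\cF_1\otimes\cN)\le0.
\end{equation}

\emph{Step 3 (The monomial curve).} Let $\Gamma$ be the Weierstrass semigroup of $x$. It has $g$ gaps, among them $1$ and $2$. Let $C_0$ be the curve $\Spec k[w^j\mid j\in\Gamma]$, completed by the smooth point $\infty$. It has arithmetic genus $g$, and $\cO_{C_0}\subset\cO_{C_1}$. Let $\cL_{s,0}\subset k(w)$ be the line bundle on $C_0$ generated by $1+\xi_sw^2$ at $0$ and equal to $\cO$ elsewhere. It has degree $0$. Transforming $\bigoplus\cL_{s,0}$ along $A$ at $\infty$ gives a bundle $\cG_0\subset\cG_1$.

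Let $\cF\subset\cG_0$ have rank $f$, and let $\cF_1\subset\cG_1$ be the saturated subsheaf with the same generic fibre. Filter their stalks at $0$ by order of vanishing. For $j\geq3$ the $j$-th graded piece of $\cF_1$ has dimension $f$, whereas that of $\cF$ is zero if $j\notin\Gamma$. So $\cF_1/\cF$ has length at least $(g-2)f$, and \eqref{eq:chi1} yields
\begin{equation}\label{eq:chi0}
\chi(\cF)\le-fq/n-(g-2)f=f\,(p/n+1-g)=f\chi(\cG_0)/n.
\end{equation}

\emph{Step 4 (Back to $C$).} We use the standard degeneration of $C$ to $C_0$ (cf.\ \cite{P}). Let $R=\bigoplus_{j\geq0}H^0(C,\cO(jx))h^j$ and
\[
\cC=\Proj R[u,\eps]/(h-\eps u),\qquad\deg h=\deg u=1,\quad\deg\eps=0.
\]
As $R$ is free over $k[h]$ and $R/hR\cong k[w^j\mid j\in\Gamma]$, this is a flat projective family over $k[\eps]$ with special fibre $C_0$. Over $\eps\neq0$ it is the constant family $C$, and the section $u=0$ joins $x$ to $\infty$.

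The $\cL_{s,0}$ are given by divisors in the smooth locus, so they lift over $k[[\eps]]$. Transforming the sum of the lifts along $A$ at the section, we get a deformation of $\cG_0$ to a bundle $\cE_A$ on $C_{k((\eps))}$. By properness of Quot schemes a destabilizing subsheaf would specialize to a subsheaf violating \eqref{eq:chi0}. So the open subset of $\operatorname{Pic}^0(C)^n$ on which $\cE_A$ is semistable is non-empty, and it therefore has a $k$-point.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:hall}]
We let the points $x_t$ collide at $x$. Write $|T|=ln+q$ with $0\le q<n$.

By \eqref{eq:hall}, Hall's marriage theorem applies to $n$ copies of each $t$ and $|T|$ copies of each $s$. It gives numbers $f_{st}\geq0$, zero for $s\notin S_t$, with $\sum_sf_{st}=1$ and $\sum_tf_{st}=|T|/n$. Replacing the last condition by $l\le\sum_tf_{st}\le l+1$ defines a polytope with integral vertices, because incidence matrices of bipartite graphs are totally unimodular. A vertex is a map $\sigma\colon T\to S$ with $\sigma(t)\in S_t$, whose fibres have $l+1$ elements over a set $S_\sigma$ of size $q$ and $l$ elements elsewhere. Writing $(f_{st})$ as a convex combination of vertices, we see that the constant function $q/n$ on $S$ is a convex combination of the indicator functions of the $S_\sigma$.

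Choose distinct $c_t\in k$ and general linear forms $\lambda_t$ on $W$ involving only the coordinates in $S_t$. Let $\Lambda$ be the kernel of
\[
W[z]\to k^T,\qquad v\mapsto\big(\lambda_t(v(c_t))\big)_t.
\]
For every $\sigma$ this map is bijective on $W[z]_{<l}\oplus z^lk^{S_\sigma}$. Indeed, this is an open condition, and it holds by Lagrange interpolation if $\lambda_t$ is the $\sigma(t)$-th coordinate. So the coefficients of $z^l$ of the elements of $\Lambda\cap W[z]_{\le l}$ form a subspace $A\subset W$ complementary to every $k^{S_\sigma}$. Also, every non-zero vector is the leading coefficient of an element of $\Lambda$ of degree $l+1$.

The image of $k^{S'}$ in $W/A$ has dimension at least $|S'\cap S_\sigma|$ for every $\sigma$, hence by averaging at least $q|S'|/n$. So Lemma~\ref{lem:onepoint} provides $\cL_s$ with $\cE_A$ semistable.

Now regard $z$ as a local parameter at $x$ and trivialize the $\cL_s$ near $x$. Over $k[[\eps]]$ let $x_t$ be the section through $x$ given by $z=\eps c_t$, and let $\cK$ be the kernel of the map $\bigoplus\cL_s\to\bigoplus\cO_{x_t}$ defined by the $\lambda_t$. This map is surjective over $k((\eps))$ and has flat image, so the special fibre $\cK_0$ is a subsheaf of $\bigoplus\cL_s$ of colength $|T|$. If $v\in\Lambda$ has degree $j$, then $\eps^jv(z/\eps)$ is a local section of $\cK$ which specializes to the leading term of $v$. Thus $\cK_0$ contains $\cE_A(-(l+1)x)$, and the two are equal by comparing colengths. Hence $\cK_0$ is semistable, and so is the generic fibre of $\cK$. The required points and surjections form an open subset of a $k$-variety, which we have shown to be non-empty.
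\end{proof}

\subsection{From vector bundles to chains}
Let $\cU'\subset\cU$ be canonical subsheaves of $\cE_i$ and $\cG=\cU/\cU'$. By canonical subsheaves of $\cG$ we mean the images of those between $\cU'$ and $\cU$. We call $\cG$ \emph{balanced} if $\rk\cG>0$ and $\deg\cG'\cdot\rk\cG\le\deg\cG\cdot\rk\cG'$ for all canonical $\cG'\subset\cG$. This depends only on the type and on the upper sets defining $\cU,\cU'$.

\begin{lemma}\label{lem:good}
For a general point of $\cX_\tau$, all balanced subquotients of all $\cE_i$ are semistable vector bundles, and all $\cV_I$ of positive rank are stable.
\end{lemma}

\begin{proof}
The second claim is clear from the construction of $\cX_\tau$, since $g\geq2$. The canonical subquotients have constant class on the reduced stack $\cX_\tau$, so they form flat families. By irreducibility it suffices to find, for given $i$ and upper sets $\Sigma'\subset\Sigma\subset P_i$ with balanced quotient, one point at which $\cE_{i,\Sigma}/\cE_{i,\Sigma'}$ is semistable.

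Choose $N$ with all $e_I+Nm_I\geq0$. Take indices $s$ and $t$ labelled by intervals $I_s$ and $I_t$, so that $I$ labels $m_I$ of the $s$ and $e_I+Nm_I$ of the $t$. Choose line bundles $\cL_s$ of degree $-N$, points $x_t$ and classes $\eta_{st}\in\Ext^1(k_{x_t},\cL_s)$ with $\eta_{st}=0$ unless $I_t\le I_s$. For any set $\Delta$ of intervals these classes define an extension
\[
0\to\bigoplus_{I_s\in\Delta}\cL_s\to\cG_\Delta\to\bigoplus_{I_t\in\Delta}k_{x_t}\to0.
\]
If $\Delta'$ is an upper subset of $\Delta$, then $\cG_{\Delta'}$ is a subsheaf of $\cG_\Delta$ with quotient $\cG_{\Delta\setminus\Delta'}$. As $P_j\cap P_{j-1}$ is a lower subset of $P_j$ and an upper subset of $P_{j-1}$, the maps
\[
\cG_{P_j}\twoheadrightarrow\cG_{P_j\cap P_{j-1}}\hookrightarrow\cG_{P_{j-1}}
\]
make $\cE_j=\cG_{P_j}$ into a chain of sheaves. Here $\cK_j^a$ and $\cB_j^b$ correspond to the intervals in $P_j$ with left end $\geq a$ and with right end $\geq b$. Therefore $\cE_{j,\Delta}=\cG_\Delta$ for all upper sets $\Delta\subset P_j$, and the type is $\tau$.

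The given subquotient is $\cG_\Delta$ with $\Delta=\Sigma\setminus\Sigma'$. Let $S$ and $T$ be the sets of indices with labels in $\Delta$, and put $S_t=\{s\in S\mid I_t\le I_s\}$. For $T'\subset T$ let $\Delta'\subset\Delta$ be the upper set generated by the labels of $T'$. Then $\cG_{\Delta'}$ has rank $f=|\bigcup_{t\in T'}S_t|$ and degree at least $|T'|-Nf$. As $\cG_\Delta$ is balanced of slope $|T|/|S|-N$, this gives \eqref{eq:hall}. Dualizing and twisting the exact sequence of Proposition~\ref{prop:hall}, we obtain choices for which $\cG_\Delta$ is semistable.
\end{proof}

We now bound an arbitrary subchain by an average of canonical ones. The filtration we use is the principal partition of a supermodular function (see \cite{F}).

\begin{proof}[Proof of Theorem~\ref{thm:types}]
We have seen that the conditions are necessary, and the dimension formula will follow from Lemma~\ref{lem:strata} and Remark~\ref{rem:finite}. Let $\tau$ be admissible, let $\cE_\bullet$ be as in Lemma~\ref{lem:good} and let $\cF_\bullet\subset\cE_\bullet$. For $\rho\geq0$ and canonical $\cU\subset\cE_i$ put
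\[
h_{i,\rho}(\cU)=\rk(\cF_i\cap\cU)-\rho\rk\cU.
\]
This function satisfies $h(\cU+\cU')+h(\cU\cap\cU')\geq h(\cU)+h(\cU')$. So among the canonical subsheaves maximizing it there is a largest one, $\cU_i(\rho)$. The same inequality shows that $\cU_i(\rho)$ decreases as $\rho$ grows. It is $\cE_i$ for $\rho=0$ and a torsion sheaf for $\rho>1$.

\emph{Step 1 (The $\cU_i(\rho)$ form a subchain).} Put $\cU=\cU_i(\rho)$ and $\cU'=\cU_{i-1}(\rho)$. By \eqref{eq:images}, $\phi_i\cU$ and $\phi_i^{-1}\cU'$ are canonical. The isomorphism $\cU/(\cU\cap\phi_i^{-1}\cU')\cong(\phi_i\cU+\cU')/\cU'$ maps the subsheaf induced by $\cF_i$ into the one induced by $\cF_{i-1}$. Hence
\[
h_{i-1,\rho}(\phi_i\cU+\cU')-h_{i-1,\rho}(\cU')\geq h_{i,\rho}(\cU)-h_{i,\rho}(\cU\cap\phi_i^{-1}\cU')\geq0,
\]
and $\phi_i\cU\subset\cU'$ by maximality of $\cU'$.

\emph{Step 2 (Ranks and degrees).} We claim that
\begin{equation}\label{eq:average}
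\rk\cF_i=\int_0^1\rk\cU_i(\rho)\,d\rho,\qquad\deg\cF_i\le\int_0^1\deg\cU_i(\rho)\,d\rho.
\end{equation}
Let $\cU^0\subsetneq\dots\subsetneq\cU^m=\cE_i$ be the values of $\cU_i(\rho)$ for $\rho\geq 0$, and let $\rho_j\in[0,1]$ be the point where the value changes from $\cU^j$ to $\cU^{j-1}$. Then
\[
\int_0^1[\cU_i(\rho)]\,d\rho=[\cU^0]+\sum_j\rho_j[\cU^j/\cU^{j-1}].
\]
As $\cU^0$ is torsion, $\deg(\cF_i\cap\cU^0)\le\deg\cU^0$. Now fix $j\geq1$, put $\cG=\cU^j/\cU^{j-1}$ and let $\cF\subset\cG$ be induced by $\cF_i$. Both $\cU^j$ and $\cU^{j-1}$ maximize $h_{i,\rho_j}$. So
\[
\rk(\cF\cap\cG')\le\rho_j\rk\cG'
\]
for all canonical $\cG'\subset\cG$, with equality for $\cG'=\cG$.

Since $\cU^{j-1}$ is a largest maximizer for some $\rho$, the sheaf $\cG$ has no non-zero canonical torsion subsheaf. Taking successively the largest canonical subsheaf of maximal slope, we get a filtration $0=\cG^0\subset\dots\subset\cG^s=\cG$ with balanced quotients of slopes $\nu_1>\dots>\nu_s$. They are semistable by Lemma~\ref{lem:good}. With $f_l=\rk(\cF\cap\cG^l)$ we obtain
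\[
\deg\cF\le\sum_l\nu_l(f_l-f_{l-1})=\nu_sf_s+\sum_{l<s}(\nu_l-\nu_{l+1})f_l\le\rho_j\deg\cG.
\]
Summing over $j$ proves \eqref{eq:average}. By Step 1 and admissibility,
\begin{equation}\label{eq:wt}
\wt(\cF_\bullet)\le\int_0^1\wt(\cU_\bullet(\rho))\,d\rho\le0,
\end{equation}
so $\cE_\bullet$ is semistable.

\emph{Step 3 (Stability).} Let $\tau$ be strictly admissible and $\wt(\cF_\bullet)=0$. By \eqref{eq:wt} there is $\rho_0\in[0,1]$ such that $\cU_\bullet(\rho)$ is $\cE_\bullet$ for $\rho<\rho_0$ and $0$ for $\rho_0<\rho<1$. Moreover equality holds in \eqref{eq:average}, so $[\cF_i]=\rho_0[\cE_i]$ for all $i$. It remains to exclude $0<\rho_0<1$.

In that case $\rk(\cF_i\cap\cU)\le\rho_0\rk\cU$ for all canonical $\cU\subset\cE_i$. Let $j$ be the largest index with $\cE_j\neq0$. If $\cK$ and $\cB$ are the kernel and image of $\cE_j\to\cE_i$, then
\[
\rho_0n_j=\rk\cF_j\le\rk(\cF_j\cap\cK)+\rk(\cF_i\cap\cB)\le\rho_0(\rk\cK+\rk\cB)=\rho_0n_j.
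\]
So $\rk(\cF_j\cap\cK)=\rho_0\rk\cK$. The graded pieces of the filtration of $\cE_j$ by these kernels are the $\cV_{[a,j]}$. They embed into $\cE_a$, so they are zero or stable bundles. In each of them $\cF_j$ induces a subsheaf of $\rho_0$ times the rank. Hence $\deg\cF_j<\rho_0d_j$, a contradiction.
\end{proof}

\section{Irreducibility of moduli of semistable chains (increasing parameters)}\label{sec:irr}

\begin{definition}
For $i\le j$ let $l(i,j)$ be the largest index in $[i,j]$ at which $\min\{n_i,\dots,n_j\}$ is attained. We denote by $\tau_0$ the unique family $(m_I,e_I)_I$ such that
\[
\sum_{I\supset[i,j]}(m_I,e_I)=(n_{l(i,j)},d_{l(i,j)})\qquad\text{for all }i\le j.
\]
\end{definition}

When we call $\tau_0$ admissible, this includes the assertion that it is a type.

\begin{theorem}\label{thm:irr}
Let $\alpha$ be increasing.
\begin{enumerate}
\item Assume that all $n_i>0$. Then $\Chss\neq\emptyset$ if and only if \eqref{C0}--\eqref{C3} hold. There is an $\alpha$-stable chain if and only if in addition \eqref{C1}--\eqref{C3} are strict.
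\item Assume that $\Chss\neq\emptyset$. Then $\tau_0$ is admissible, and $\Chss$ is irreducible if and only if $c(\tau)>0$ for all admissible types $\tau\neq\tau_0$. In this case it is a reduced local complete intersection of dimension $D$.
\item If $\delta(\alpha)>g-1$, then $\Chss$ is irreducible whenever it is non-empty.
\item If $\delta(\alpha)\le g-1$, then $\Chss$ is reducible for some $(\un n,\un d)$. If $\delta(\alpha)<g-1$, one can take all $n_i>0$.
\end{enumerate}
\end{theorem}

We need two estimates for $c(\tau)$. The first is elementary, and takes the place that the analytic result \cite[Proposition 4.5]{AGPS} has in \cite{BGGH}.

\begin{lemma}\label{lem:estimate}
Every admissible type satisfies $c(\tau)\geq(\delta(\alpha)-g+1)\ext(\tau)$.
\end{lemma}

\begin{remark}
For triples $c(\tau)=\chi(\ker\phi,\coker\phi)$. The lemma then expresses that the kernel has slope at most $\mu-\alpha_1$ and the cokernel has slope at least $\mu-\alpha_0$.
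\end{remark}

\begin{proof}[Proof of Lemma~\ref{lem:estimate}]
For $I=[a,b]\rhd J=[a',b']$ let $\alpha^+_{IJ}$ and $\alpha^-_{IJ}$ be the averages of the $\alpha_i$ over $[a,b'+1]$ and over $[a-1,b']$. Both intervals have $b'-a+2$ elements, and $\alpha^+_{IJ}-\alpha^-_{IJ}\geq\delta(\alpha)$.

Fix $J$. For $a'<l\le b'+1$ the set
\[
\Theta_l=\{([a,b],i)\mid l\le a\le i\le b'+1\le b\}
\]
is closed. The function $1/(b'-a+2)$ on $\Theta_{a'+1}$ increases with $a$, so it is a positive combination of the indicator functions of the $\Theta_l$. Admissibility gives
\begin{equation}\label{eq:first}
\sum_{I:\,I\rhd J}\big(e_I+(\alpha^+_{IJ}-\mu)m_I\big)\le0.
\end{equation}
Now fix $I$. For $a-1\le l<b$ the set
\[
\Theta'_l=\{([a',b'],i)\mid a'\le a-1\le i\le b'\le l\}
\]
has closed complement, so $\wt(\Theta'_l)\geq0$. The function $1/(b'-a+2)$ on $\Theta'_{b-1}$ is a positive combination of the indicator functions of these sets, so
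\begin{equation}\label{eq:second}
\sum_{J:\,I\rhd J}\big(e_J+(\alpha^-_{IJ}-\mu)m_J\big)\geq0.
\end{equation}
Multiply \eqref{eq:first} by $m_J$ and \eqref{eq:second} by $m_I$, sum and subtract. This yields
\[
\sum_{I\rhd J}(m_Ie_J-m_Je_I)\geq\sum_{I\rhd J}m_Im_J(\alpha^+_{IJ}-\alpha^-_{IJ})\geq\delta(\alpha)\ext(\tau).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:maxrank}
We have $\ext(\tau_0)=0$. If $\tau$ is admissible and $\ext(\tau)=0$, then $\Ch$ is smooth at the chains of type $\tau$, and $c(\tau)\geq0$ with equality if and only if $\tau=\tau_0$.
\end{lemma}

\begin{proof}
The generic fibre of a chain of type $\tau$ is $M=\bigoplus M_I^{m_I}$, so in \eqref{eq:complex} we have $\rk\coker\beta=\dim\Ext^1(M,M)=\ext(\tau)$. This vanishes exactly if $M$ lies in the open orbit of $G=\prod\mathrm{GL}_{n_i}$ on $L=\bigoplus\Hom(k^{n_i},k^{n_{i-1}})$, that is, if the composite from position $j$ to position $i$ has rank $\min\{n_i,\dots,n_j\}$ for all $i\le j$. These are the ranks prescribed by $\tau_0$. The semistable chains with these ranks thus form an open substack $\cY$, smooth of dimension $D$. By Theorem~\ref{thm:types} and Lemma~\ref{lem:strata} it suffices to show that a dense open subset of $\cY$ consists of chains of type $\tau_0$.

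Let $Z\subset L$ be the closed subset where $k^{n_j}\to k^{n_l}$ fails to be surjective for some $l<j$ with $n_l<n_{l+1},\dots,n_j$. It has codimension at least $2$. Indeed, where $k^{n_{j-1}}\to k^{n_l}$ is surjective, the next composite runs through all $n_l\times n_j$ matrices, and those of rank less than $n_l$ have codimension $n_j-n_l+1$.

For $y\in C$, the twist of \eqref{eq:complex} by $\cO(-y)$ has no second hypercohomology at points of $\cY$, as $\coker\beta$ is torsion. So the map $\cY\to[L/G]$ given by the fibre at $y$ is surjective on tangent spaces, hence smooth. The pairs $(\cE_\bullet,y)$ with fibre in $Z$ therefore have codimension at least $2$ in $\cY\times C$, and their image in $\cY$ is closed and nowhere dense. Outside this image, $\cE_j\to\cE_{l(i,j)}$ is surjective and $\cE_{l(i,j)}\to\cE_i$ is injective for all $i\le j$. By \eqref{eq:classes} the type is then $\tau_0$.
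\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:irr}]
By Theorem~\ref{thm:types}, $\Chss$ is a finite disjoint union of non-empty irreducible strata of dimensions $D-c(\tau)$, indexed by the admissible types.

\emph{Parts (2) and (3).} Suppose that the stack is non-empty and that $c(\tau)>0$ for all admissible $\tau\neq\tau_0$. Since all components have dimension at least $D$, the family $\tau_0$ is admissible and its stratum is dense. By Lemma~\ref{lem:maxrank} the stack is irreducible of dimension $D$ and generically smooth. So it is a reduced local complete intersection. If $\delta(\alpha)>g-1$, the hypothesis on $c(\tau)$ holds by Lemmas~\ref{lem:estimate} and~\ref{lem:maxrank}. This proves (3).

For general increasing $\alpha$ we rescale. Multiplying $\alpha$, $\un d$ and all $e_I$ by an integer $N>0$ multiplies all weights by $N$, and takes $\tau_0$ to the corresponding family for $(\un n,N\un d)$. Choose $N$ with $N\delta(\alpha)>2g-2$ and consider the statements:
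\begin{itemize}
\item[(a)] there is an admissible type for $(\alpha,\un n,\un d)$;
\item[(b)] there is an admissible type for $(N\alpha,\un n,N\un d)$;
\item[(c)] $\tau_0$ is admissible for $(\alpha,\un n,\un d)$.
\end{itemize}
Clearly (c) implies (a), and (a) implies (b). The previous paragraph, applied to $N\alpha$, shows that (b) implies (c). So if $\Chss\neq\emptyset$, then $\tau_0$ is admissible. By the proof of Lemma~\ref{lem:maxrank} its stratum is dense in a component of dimension $D$. Another stratum of dimension at least $D$ cannot lie in this component. This completes (2).

\emph{Part (1).} Statement (b) does not depend on the curve. Applying Theorems~\ref{thm:types} and~\ref{thm:old} to a complex curve of genus $g$, we see that it is equivalent to \eqref{C0}--\eqref{C3} for $(N\alpha,\un n,N\un d)$, hence for $(\alpha,\un n,\un d)$. This proves the first claim.

For the second, observe that $\sum_i(d'_i+(\alpha_i-\mu)n'_i)$ is an affine function of $\alpha$, which is constant only if $\un n'$ is proportional to $\un n$. If there is a stable chain, its type stays admissible in a neighbourhood of $\alpha$, so \eqref{C0}--\eqref{C3} hold there. In each of \eqref{C1}--\eqref{C3} the vector $\un n'$ has both zero and non-zero entries. So these inequalities are strict at $\alpha$.

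Conversely, if they are strict and \eqref{C0} holds, then $\tau_0$ is admissible in a neighbourhood of $\alpha$. Hence the rank vector $\un n'$ of a closed set $\Theta$ with $\wt(\Theta)=0$ is proportional to $\un n$. If $n_l$ is the smallest of the ranks, then $m_{[0,r]}=n_l$, so $n'_l\in\{0,n_l\}$. Thus $\un n'$ is $0$ or $\un n$. Then $\Theta$ or its complement consists of pairs with $m_I=0$. As it has weight $0$, these also have $e_I=0$. So $\tau_0$ is strictly admissible, and Theorem~\ref{thm:types} applies.

\emph{Part (4).} Choose $i$ with $\alpha_i-\alpha_{i-1}=\delta(\alpha)$. Give the intervals $K=[i,i]$ and $Q=[i-1,i-1]$ the classes $(1,0)$ and $(1,g-1)$. We will complete this to an admissible type $\tau$ whose other non-zero classes belong to nested intervals containing $[i-1,i]$. Then only $K\rhd Q$ contributes to $\ext(\tau)$ and $c(\tau)$. So $\ext(\tau)=1$ and $c(\tau)=0$, and the stack is reducible by (2). If $\delta(\alpha)=g-1$ we add nothing, as both pairs have weight $0$.

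If $\delta(\alpha)<g-1$, choose $\mu$ with
\begin{equation}\label{eq:mu}
\alpha_i<\mu<\alpha_{i-1}+g-1,
\end{equation}
and intervals $[i-1,i]=I_1\subset\dots\subset I_r=[0,r]$, each obtained from the previous one by adding a point. Consecutive ones are comparable for $\le$. Allowing real degrees for the moment, give $I_l$ rank $1$ and the degree for which the row $\{I_l\}\times I_l$ has weight $0$. Then change the degrees so as to move, for each $l<r$, a small weight $\eta>0$ from the row of $\max(I_l,I_{l+1})$ to the row of $\min(I_l,I_{l+1})$.

A closed set meets each row in an initial segment. If one of these segments is neither empty nor the whole row, the set has negative weight, since $\alpha$ is increasing and $\eta$ is small. If it contains some rows and misses the others, and both cases occur, its weight is a negative multiple of $\eta$. These inequalities and \eqref{eq:mu} persist if we make the degrees rational by a small change, multiply all classes by a sufficiently large and divisible integer, and then add the classes of $K$ and $Q$.

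Finally, $Q\le I_1\le K$. So a closed set missing all rows misses $(Q,i-1)$, and one containing all rows contains $(K,i)$. By \eqref{eq:mu} the pair $(K,i)$ has negative weight and $(Q,i-1)$ has positive weight. Hence these closed sets also have weight at most $0$, and $\tau$ is admissible.
\end{proof}

\section{Application to systems of Hodge bundles}

A system of Hodge bundles is a graded bundle $\bigoplus_{i=0}^r\cH_i$ with maps $\cH_i\to\cH_{i-1}\otimes\Omega_C$. Putting $\cE_i=\cH_i\otimes\Omega_C^{-i}$ identifies such systems with chains, and their (semi)stability with $\alpha$-(semi)stability for $\alpha_i=i(2g-2)$. For this parameter \cite[Theorem 4.1]{BGGH} gives irreducibility of the coarse moduli space in characteristic $0$. Since $2g-2>g-1$, Theorem~\ref{thm:irr} applies to the stack itself.

\begin{corollary}
Fix ranks $\rk\cH_i=n_i>0$ and degrees $\deg\cH_i=d_i+i(2g-2)n_i$. In any characteristic, the stack of semistable systems of Hodge bundles with these invariants is non-empty if and only if \eqref{C0}--\eqref{C3} hold for $\alpha_i=i(2g-2)$. It is then an irreducible and reduced local complete intersection of dimension $D$. It contains a stable system if and only if moreover \eqref{C1}--\eqref{C3} are strict.
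\end{corollary}

Over $\bC$, stable systems of total degree $0$ correspond to irreducible polarizable complex variations of Hodge structure \cite[Section 4]{S}. So the corollary lists the ranks and degrees of the Hodge bundles of such variations on $C$, and Theorem~\ref{thm:types} determines the possible ranks of all iterates of their Higgs fields.

\end{document}
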